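\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Darcy's law for the two-fluid Euler--Maxwell system]
{A short proof of Darcy's law for the damped two-fluid Euler--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Liu and Zhu showed that small solutions of the damped two-fluid
Euler--Maxwell system in $\R^3$ are asymptotically diffusive. The densities and
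the magnetic field approach solutions of heat equations at the rate
$(1+t)^{-5/4}$ in $L^2$, and the velocities and the electric field approach the
profiles given by Darcy's law at the rate $(1+t)^{-7/4}$. We give a short proof
of this theorem which uses no spectral analysis and no Lyapunov functional with
cross terms. At each frequency, decay follows from the plain energy identity,
and the comparison with the profile takes two applications of the variation of
constants formula. One continuity argument then gives global existence and
both rates. The proof covers all positive values of the physical parameters,
and needs data small in $H^8\cap L^1$ instead of $H^{11}\cap L^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a fluid subject to friction, inertia becomes negligible for large time. The
velocity is then determined by the forces through Darcy's law, and the density
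diffuses; see Hsiao and Liu \cite{HL} for the damped Euler equations. Duan, Liu
and Zhu \cite{DLZ} established this picture for a collisional plasma, in which
the magnetic field diffuses as well. The purpose of this paper is to give a
simpler proof of their theorem.

The ions ($\al=i$) and the electrons ($\al=e$) obey the isothermal
Euler--Maxwell system
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\pa_tn_\al+\na\cdot(n_\al u_\al)=0,\\
&m_\al n_\al(\pa_tu_\al+u_\al\cdot\na u_\al)+T_\al\na n_\al
 =q_\al n_\al\Big(E+\frac{u_\al}{c}\times B\Big)-\nu_\al m_\al n_\al u_\al,\\
&\pa_tE-c\na\times B=-4\pi\sum_\al q_\al n_\al u_\al,\\
&\pa_tB+c\na\times E=0,\\
&\na\cdot E=4\pi\sum_\al q_\al n_\al,\qquad \na\cdot B=0,
\end{aligned}\right.
\end{equation}
for $t>0$ and $x\in\R^3$. The densities are $n_\al$, the velocities are $u_\al$,
and $[E,B]$ is the electromagnetic field. The masses $m_\al$, the temperatures
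$T_\al$, the collision frequencies $\nu_\al$ and the light speed $c$ are positive
constants, and the charges are $q_i=-q_e=e>0$. We prescribe
\begin{equation}\label{data}
[n_\al,u_\al,E,B]|_{t=0}=[n_{\al0},u_{\al0},E_0,B_0],
\end{equation}
subject to
\begin{equation}\label{compat}
\na\cdot E_0=4\pi\sum_\al q_\al n_{\al0},\qquad \na\cdot B_0=0.
\end{equation}

To describe the asymptotic profile, put
\begin{equation}\label{mu}
\begin{gathered}
\theta_\al=\frac{m_\al\nu_\al}{m_i\nu_i+m_e\nu_e},\\
\mu_1=\frac{T_i+T_e}{m_i\nu_i+m_e\nu_e},\qquad
\mu_2=\frac{c^2m_i\nu_im_e\nu_e}{4\pi e^2(m_i\nu_i+m_e\nu_e)},
\end{gathered}
\end{equation}
so that $\theta_i+\theta_e=1$. With
$G_\mu(t,x)=(4\pi\mu t)^{-3/2}\exp\{-|x|^2/(4\mu t)\}$, the diffusion waves are
\begin{equation}\label{waves}
\bar n=G_{\mu_1}(t,\cdot)*\sum_\al\theta_\al(n_{\al0}-1),\qquad
\bar B=G_{\mu_2}(t,\cdot)*B_0,
\end{equation}
and Darcy's law attaches to them the fields
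\begin{equation}\label{darcy}
\begin{aligned}
\bar u_\al&=-\mu_1\na\bar n+\frac{c(1-\theta_\al)}{4\pi q_\al}\na\times\bar B,\\
\bar E&=\frac{\theta_eT_i-\theta_iT_e}{e}\na\bar n+\frac{\mu_2}{c}\na\times\bar B.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm.main}
There exist $\eps>0$ and $C>0$ with the following property. If the data satisfy
\eqref{compat} and
\begin{equation}\label{small}
\eps_0:=\sum_\al\|[n_{\al0}-1,u_{\al0}]\|_{H^8\cap L^1}
+\|[E_0,B_0]\|_{H^8\cap L^1}<\eps,
\end{equation}
then \eqref{EM}, \eqref{data} has a global solution with
\[
n_\al-1,\ u_\al,\ E,\ B\in C([0,\infty);H^8(\R^3)).
\]
It is unique in the corresponding class with $H^3$ in place of $H^8$, and for all
$t\ge0$,
\begin{align}
\sum_\al\|n_\al-1-\bar n\|_{L^2}+\|B-\bar B\|_{L^2}
&\le C\eps_0(1+t)^{-\frac54},\label{main1}\\
\sum_\al\|u_\al-\bar u_\al\|_{L^2}+\|E-\bar E\|_{L^2}
&\le C\eps_0(1+t)^{-\frac74}.\label{main2}
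\end{align}
\end{theorem}

Some comments are in order. First, Theorem \ref{thm.main} contains
\cite[Theorem 1.1]{DLZ}, where the data are small in $H^{11}\cap L^1$ and the
solution is asserted to lie in $C([0,\infty);H^5)$. We do not claim that the
index $8$ is optimal.

Second, the computation in \cite[Section 4.2]{DLZ} is made under the assumption
that a certain cubic, whose coefficients depend on the physical parameters, has
simple roots. No such case distinction arises here.

Third, \eqref{darcy} corrects a misprint. Formula (1.7) of \cite{DLZ} has the
factor $\theta_e$ for both species, where we have $1-\theta_\al$. The profile
derived in Section 2.2 of that paper, and used in its proof, is \eqref{darcy}.
At the end of Section \ref{sec2} we check that the correction is necessary when
$\theta_i\ne\theta_e$.

We now compare the two proofs. In \cite{DLZ} the linearized system is split into
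longitudinal and transverse parts. The first is treated by expanding the
eigenvalues and eigenprojections of a matrix which is singular at zero
frequency, and the second through a fourth-order equation for $B$. Two Lyapunov
functionals with cross terms are needed in Fourier space, and two more for the
nonlinear system. The rates are then reached by a time-weighted iteration and
several rounds of Duhamel estimates. We replace all this by three observations.
\begin{enumerate}
\item The linearized equations bound each Fourier mode by the momenta and their
first two time derivatives. The energy identity controls the time integral of
the squared momenta, and for a linear ODE such an integral also controls
derivatives. This gives the basic decay estimate.
\item The defect in Darcy's law solves a stable ODE whose matrix does not depend
on the frequency $k$, and whose source is $O(|k|^2)$ times the solution. A
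weighted mean of the densities and the magnetic field solve heat equations whose
source is $O(|k|)$ times that defect. Integrating these two equations gives the
error estimates at all frequencies.
\item In terms of the momenta $n_\al u_\al$, only the momentum equations are
nonlinear. Hence the source respects the constraints and generates no diffusion
wave. Moreover the $W^{1,\infty}$ norm of the solution is integrable in time, so
the ordinary energy inequality for symmetric hyperbolic systems controls the
highest derivatives.
\end{enumerate}
The only results we quote are local well-posedness for symmetric hyperbolic
systems and the standard calculus inequalities in Sobolev spaces.

Each of these ideas has antecedents. The estimate \eqref{decay} below is due to
Duan \cite{Duan} and Ueda and Kawashima \cite{UK} for one fluid, and is proved in
\cite{DLZ} for two fluids; see \cite{UDK} for a general theory. We reprove it,
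taking from \cite{DLZ} the use of Gauss's law in \eqref{square}. Our inequality
\eqref{kalman} is a quantitative Kalman condition. This point of view is due to
Beauchard and Zuazua \cite{BZ}, and to Crin-Barat, Liverani, Shou and Zuazua
\cite{CLSZ} for non-symmetric relaxation; both papers go on to build Lyapunov
functionals. Deducing decay from an observability inequality instead is
classical in control theory, cf.\ Haraux \cite{Ha}. The defect in (2) is a
version of the damped mode of Crin-Barat and Danchin \cite{CD}, and of the
effective velocity used in \cite{CPSX} for the relaxation limit of the one-fluid
system. Bianchini, Hanouzet and Natalini \cite{BHN} exploited the faster decay
produced by a source in the dissipative components, and the momentum form of the
Euler--Maxwell system is used in \cite{UK,XMK}. Coupling decay of a low norm with
a crude energy bound for a high norm is the scheme of Klainerman and Ponce
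\cite{KP}.

Among related works, \cite{DLZ12,Peng} treat global existence and large-time
behavior for two fluids. General theorems on parabolic approximation are proved
in \cite{BHN,CSZ}, but they assume a symmetric relaxation matrix and so do not
apply to \eqref{EM}. We know of no earlier proof of \eqref{main1} and
\eqref{main2} other than that of \cite{DLZ}.

Section \ref{sec2} records the algebra behind the profile. Section \ref{sec3}
proves the decay of the linearized system, and Section \ref{sec4} compares its
solutions with the profile. Section \ref{sec5} treats the nonlinear system and
completes the proof.

\medskip
\noindent{\it Notations.} The positive constants $C$ and $\lam$ depend only on
the physical parameters and may change from line to line. We write $\|\cdot\|$
and $\|\cdot\|_\ell$ for the norms of $L^2(\R^3)$ and $H^\ell(\R^3)$. Sums over
$\al$ run over $\{i,e\}$, and an entry with index $\al$ in a list $[\cdots]$
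stands for both species. The Fourier transform is
$\hat f(k)=\int\ee^{-\ii x\cdot k}f(x)\,dx$. We set
\[
\om=\om(k)=\frac{|k|^2}{(1+|k|^2)^2},\qquad\text{so that}\qquad
\om\le\min\Big\{|k|^2,\frac14\Big\}.
\]

\section{Algebraic derivation of diffusion waves}\label{sec2}

Let $\cD$ be the differential operator defined by \eqref{darcy}, so that
$[\bar u_\al,\bar E]=\cD[\bar n,\bar B]$. For a triple of vector fields
$V=[j_i,j_e,E]$, set
\[
MV=\Big[\nu_\al j_\al-\frac{q_\al}{m_\al}E,\ 4\pi\sum_\al q_\al j_\al\Big],\qquad
\cK V=\Big[\na\cdot\sum_\al\theta_\al j_\al,\ c\na\times E\Big].
\]
Thus $M$ is a constant $9\times9$ matrix, and the symbols $\cD(k)$ and $\cK(k)$
are linear in $k$. The first identity below says that Darcy's law solves the
linearized momentum and Amp\`ere equations without their time derivatives. The
second says that it turns the remaining evolution equations into heat equations.

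\begin{lemma}\label{lem.alg}
If $r$ is a scalar function and $\na\cdot B=0$, then
\[
M\cD[r,B]=\Big[-\frac{T_\al}{m_\al}\na r,\ c\na\times B\Big],\qquad
\cK\cD[r,B]=-[\mu_1\Delta r,\ \mu_2\Delta B].
\]
\end{lemma}

\begin{proof}
Write $\cD[r,B]=[v_\al,F]$. By \eqref{mu},
\[
m_\al\nu_\al\mu_1=\theta_\al(T_i+T_e),\qquad
m_\al\nu_\al(1-\theta_\al)=4\pi q_\al^2\mu_2/c^2 .
\]
Hence the curls cancel in $m_\al\nu_\al v_\al-q_\al F$, and
\[
m_\al\nu_\al v_\al-q_\al F
=-\Big\{\theta_\al(T_i+T_e)+\frac{q_\al}{e}(\theta_eT_i-\theta_iT_e)\Big\}\na r
=-T_\al\na r.
\]
Together with $4\pi\sum_\al q_\al v_\al=c\na\times B$, this is the first
identity. For the second, $\theta_\al(1-\theta_\al)=\theta_i\theta_e$ and
$q_i=-q_e$ give $\sum_\al\theta_\al v_\al=-\mu_1\na r$, while
$c\na\times F=\mu_2\na\times\na\times B=-\mu_2\Delta B$.
\end{proof}

The following example concerns the misprint mentioned above and is not used
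later. Take $n_{\al0}=1$, $u_{\al0}=E_0=0$ and, for a small vector $b\neq0$,
\[
B_0=\int_1^\infty s^{-\frac34}\,\na G_1(s,\cdot)\times b\,ds .
\]
These data satisfy \eqref{compat} and \eqref{small}, because
$\|\na G_1(s,\cdot)\|_{H^8\cap L^1}\le Cs^{-1/2}$ for $s\ge1$. For $0<|k|\le1$
we have $|\hat B_0|\ge\lam|k|^{-1/2}|k\times b|$, whence
$\|\na\times\bar B\|\ge\lam|b|(1+t)^{-3/2}$. So \eqref{main2} can hold for only
one coefficient of $\na\times\bar B$ in $\bar u_e$.

\section{Decay of the linearized system}\label{sec3}

\subsection{Reformulation in terms of momenta}

Set
\[
\rho_\al=n_\al-1,\quad j_\al=n_\al u_\al,\qquad
U=[\rho_\al,j_\al,E,B],\quad V=[j_\al,E],\quad U_0=U|_{t=0}.
\]
Then \eqref{EM} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_t\rho_\al+\na\cdot j_\al=0,\\
&\pa_tj_\al+\frac{T_\al}{m_\al}\na\rho_\al-\frac{q_\al}{m_\al}E+\nu_\al j_\al=g_\al,\\
&\pa_tE-c\na\times B+4\pi\sum_\al q_\al j_\al=0,\\
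&\pa_tB+c\na\times E=0,
\end{aligned}\right.
\end{equation}
together with the two divergence constraints, where
\begin{equation}\label{g}
g_\al=-\na\cdot\frac{j_\al\otimes j_\al}{1+\rho_\al}
+\frac{q_\al}{m_\al}\Big(\rho_\al E+\frac{j_\al}{c}\times B\Big).
\end{equation}
We write the Fourier transform of \eqref{sys} as
\begin{equation}\label{ode}
\pa_t\hat U=A(k)\hat U+\hat N,\qquad N=[0,g_\al,0,0].
\end{equation}
Here $A(k)$ is a $14\times14$ matrix with $|A(k)|\le C(1+|k|)$. For fixed $k$,
call a vector $\hat U\in\CC^{14}$ \emph{admissible} if
\begin{equation}\label{adm}
\ii k\cdot\hat E=4\pi\sum_\al q_\al\hat\rho_\al,\qquad k\cdot\hat B=0.
\end{equation}
By \eqref{sys}, both $\na\cdot E-4\pi\sum_\al q_\al\rho_\al$ and $\na\cdot B$ are
independent of time, whatever $g_\al$ is. In particular $\ee^{tA(k)}$ preserves
admissibility.

\subsection{Pointwise decay}

\begin{theorem}\label{thm.decay}
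There are $C,\lam>0$ such that, for all $k\in\R^3$, all admissible
$\hat U_0\in\CC^{14}$ and all $t\ge0$,
\begin{equation}\label{decay}
|\ee^{tA(k)}\hat U_0|\le C\ee^{-\lam\om t}|\hat U_0|.
\end{equation}
Moreover,
\begin{equation}\label{Mdecay}
|\ee^{-tM}|\le C\ee^{-\lam t}.
\end{equation}
\end{theorem}

The proof uses an elementary fact about linear ODEs.

\begin{lemma}\label{lem.ode}
Let $d\ge3$, and let $Q$ be a complex $d\times d$ matrix with $|Q|\le R$. Every
component $f$ of a solution of $y'=Qy$ satisfies
\[
|f(0)|^2+|f'(0)|^2+|f''(0)|^2\le C(d,R)\int_0^1|f(s)|^2\,ds.
\]
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $f^{(d)}=\sum_{l<d}a_lf^{(l)}$, where
$a=(a_l)$ lies in a closed ball of $\CC^d$ determined by $d$ and $R$. Consider
the solution of this scalar equation with arbitrary Cauchy data
$z=(f(0),\dots,f^{(d-1)}(0))$. The integral $\int_0^1|f|^2$ is continuous in
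$(a,z)$, homogeneous of degree two in $z$, and positive for $z\neq0$. It
therefore has a positive minimum over $a$ in the ball and $|z|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.decay}]
Let $\hat U(t)=\ee^{tA(k)}\hat U_0$ and $J=[\hat j_i,\hat j_e]$, and denote time
derivatives by primes. The energy
\[
\cE(\hat U)=\sum_\al\big(T_\al|\hat\rho_\al|^2+m_\al|\hat j_\al|^2\big)
+\frac1{4\pi}\big(|\hat E|^2+|\hat B|^2\big)
\]
is comparable to $|\hat U|^2$. In its derivative all terms except the friction
cancel in pairs, whether or not \eqref{adm} holds:
\begin{equation}\label{energy}
\frac{d}{dt}\cE(\hat U)=-2\sum_\al m_\al\nu_\al|\hat j_\al|^2.
\end{equation}

We first recover $\hat U$ from $J$. By the momentum equations and \eqref{adm},
\begin{equation}\label{square}
\begin{aligned}
\sum_\al\frac{m_\al^2}{T_\al}|\hat j_\al'+\nu_\al\hat j_\al|^2
&=\sum_\al\frac1{T_\al}|T_\al\ii k\hat\rho_\al-q_\al\hat E|^2\\
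&=\sum_\al\Big(T_\al|k|^2|\hat\rho_\al|^2+\frac{q_\al^2}{T_\al}|\hat E|^2\Big)
+8\pi\Big|\sum_\al q_\al\hat\rho_\al\Big|^2 .
\end{aligned}
\end{equation}
Hence
\begin{equation}\label{rhoE}
|k||\hat\rho_\al|+|\hat E|\le C(|J|+|J'|).
\end{equation}
Since $\hat U'$ is also an admissible solution, $|\hat E'|\le C(|J'|+|J''|)$. The
equation for $\hat E$ now gives
\[
|k||\hat B|=|k\times\hat B|\le C(|J|+|J'|+|J''|).
\]
Put $\tau=(1+|k|^2)^{-1/2}$, so that $\sqrt\om=|k|\tau^2$, $\tau\le1$ and
$|k|\tau\le1$. The last two displays yield
\begin{equation}\label{kalman}
\sqrt{\om}\,|\hat U|\le C\big(|J|+\tau|J'|+\tau^2|J''|\big).
\end{equation}

The matrices $\tau A(k)$ are bounded uniformly in $k$, so Lemma \ref{lem.ode}
applies to $y(s)=\hat U(t+\tau s)$. With \eqref{kalman} and \eqref{energy} it
gives
\[
\om\,\cE(\hat U(t))\le C\int_0^1|J(t+\tau s)|^2\,ds
\le\frac C\tau\big\{\cE(\hat U(t))-\cE(\hat U(t+\tau))\big\}.
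\]
Thus $\cE(\hat U(t+\tau))\le\ee^{-\om\tau/C}\cE(\hat U(t))$. The energy is
nonincreasing, so iteration gives
$\cE(\hat U(t))\le\ee^{-\om(t-\tau)/C}\cE(\hat U_0)$. As $\om\tau\le1$, this
proves \eqref{decay}.

Finally, if $\hat V'=-M\hat V$, then $\hat V$ together with $\hat\rho_\al=0$ and
$\hat B=0$ is an admissible solution for $k=0$. For this solution \eqref{rhoE}
gives \eqref{kalman} with $1$ in place of $\om$. The preceding paragraph then
proves \eqref{Mdecay}.
\end{proof}

For the rest of the paper we fix $\lam$ as in Theorem \ref{thm.decay}, decreased
if necessary so that $2\lam\le\min\{\mu_1,\mu_2\}$.

\section{Comparison with the asymptotic profile}\label{sec4}

\subsection{Error estimates}

Set
\[
r=\sum_\al\theta_\al\rho_\al,\qquad w=[r,B],\qquad
\Lambda=\operatorname{diag}(\mu_1,\mu_2,\mu_2,\mu_2).
\]
By \eqref{waves} and \eqref{darcy}, the profile $\bar w=[\bar n,\bar B]$,
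$\bar V=[\bar u_\al,\bar E]$ generated by $U_0$ is given at each frequency by
\begin{equation}\label{profile}
\hat{\bar w}(t)=\ee^{-|k|^2t\Lambda}\hat w(0),\qquad
\hat{\bar V}(t)=\cD(k)\hat{\bar w}(t).
\end{equation}

\begin{lemma}\label{lem.error}
Let $k\in\R^3$, let $\hat U_0$ be admissible, and let
$\hat U(t)=\ee^{tA(k)}\hat U_0$. Then, for $t\ge0$,
\begin{align}
\sum_\al|\hat\rho_\al-\hat{\bar n}|+|\hat B-\hat{\bar B}|
&\le C|k|\ee^{-\lam\om t}|\hat U_0|,\label{err1}\\
|\hat V-\hat{\bar V}|
&\le C\big(\ee^{-\lam t}+|k|^2\ee^{-\lam\om t}\big)|\hat U_0|.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $|\hat U_0|=1$. Since $\hat r$ is a convex combination of the two
densities, \eqref{adm} and \eqref{decay} give
\begin{equation}\label{neutral}
|\hat\rho_\al-\hat r|\le|\hat\rho_i-\hat\rho_e|
=\frac{|k\cdot\hat E|}{4\pi e}\le C|k|\ee^{-\lam\om t}.
\end{equation}
The homogeneous equations \eqref{sys} imply
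\[
\hat V'+M\hat V=\Big[-\frac{T_\al}{m_\al}\ii k\hat\rho_\al,\ c\,\ii k\times\hat B\Big],
\qquad \hat w'+\cK(k)\hat V=0.
\]
Let $Z=\hat V-\cD(k)\hat w$ be the defect in Darcy's law. By Lemma
\ref{lem.alg}, these two equations become
\begin{align}
Z'+MZ&=\Big[-\frac{T_\al}{m_\al}\ii k(\hat\rho_\al-\hat r),\ 0\Big]
+\cD(k)\cK(k)\hat V,\label{Zeq}\\
\hat w'+|k|^2\Lambda\hat w&=-\cK(k)Z.\label{weq}
\end{align}
By \eqref{neutral} and \eqref{decay}, the right side of \eqref{Zeq} is bounded by
$C|k|^2\ee^{-\lam\om t}$. Also $|Z(0)|\le C(1+|k|^2)$. From \eqref{Mdecay} and
$\om\le1/4$ we get
\begin{equation}\label{Zest}
\begin{aligned}
|Z(t)|&\le C(1+|k|^2)\ee^{-\lam t}
+C|k|^2\int_0^t\ee^{-\lam(t-s)}\ee^{-\lam\om s}\,ds\\
&\le C\big(\ee^{-\lam t}+|k|^2\ee^{-\lam\om t}\big).
\end{aligned}
\end{equation}
Now integrate \eqref{weq}, using $\Lambda\ge2\lam$ and
$\om\le\min\{|k|^2,1/4\}$:
\begin{equation}\label{west}
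\begin{aligned}
|\hat w-\hat{\bar w}|
&\le C|k|\int_0^t\ee^{-2\lam|k|^2(t-s)}
\big(\ee^{-\lam s}+|k|^2\ee^{-\lam\om s}\big)\,ds\\
&\le C|k|\ee^{-\lam\om t}\int_0^t
\big(\ee^{-3\lam s/4}+|k|^2\ee^{-\lam|k|^2(t-s)}\big)\,ds
\le C|k|\ee^{-\lam\om t}.
\end{aligned}
\end{equation}
Estimate \eqref{err1} follows from \eqref{neutral} and \eqref{west}. Estimate
\eqref{err2} follows from \eqref{Zest} and \eqref{west}, because
$\hat V-\hat{\bar V}=Z+\cD(k)(\hat w-\hat{\bar w})$.
\end{proof}

\subsection{Time-decay with a source in the momentum equations}

\begin{theorem}\label{thm.source}
Let $U\in C([0,t_1];H^8)$ solve \eqref{sys}, with data satisfying
\eqref{compat}. Suppose that
\[
\|U_0\|_{H^6\cap L^1}\le\eta,\qquad
\|N(t)\|_{H^6\cap L^1}\le\eta(1+t)^{-\frac74}\quad(0\le t\le t_1).
\]
Then, on $[0,t_1]$ and with $C$ independent of $t_1$,
\begin{align}
\|U\|&\le C\eta(1+t)^{-\frac34},\label{L0}\\
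\|V\|+\sum_\al\|\rho_\al-\bar n\|+\|B-\bar B\|&\le C\eta(1+t)^{-\frac54},\label{L1}\\
\|\na^2U\|+\|V-\bar V\|&\le C\eta(1+t)^{-\frac74}.\label{L2}
\end{align}
\end{theorem}

\begin{proof}
For $\ell=0,1,2$, put $\gamma_\ell(t,k)=\ee^{-\lam t}+|k|^\ell\ee^{-\lam\om t}$.
We claim that
\begin{equation}\label{kernel}
\|\gamma_\ell(t)\hat f\|\le C(1+t)^{-\frac34-\frac\ell2}\|f\|_{H^6\cap L^1}.
\end{equation}
The term $\ee^{-\lam t}$ is handled by Plancherel's theorem. For the other term,
on $|k|\le1$ we use $\om\ge|k|^2/4$ and $|\hat f|\le\|f\|_{L^1}$, and integrate
the Gaussian. On $|k|\ge1$ we have $\om\ge1/(4|k|^2)$, and so
$|k|^\ell\ee^{-\lam\om t}\le C|k|^{\ell+7/2}(1+t)^{-7/4}$. As $\ell+7/2\le6$,
the claim follows.

Duhamel's formula for \eqref{ode} reads
\[
\hat U(t)=\ee^{tA(k)}\hat U_0+\int_0^t\ee^{(t-s)A(k)}\hat N(s)\,ds.
\]
Only the momentum components of $\hat N(s)$ are nonzero. Hence $\hat N(s)$ is
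admissible, and the profile \eqref{profile} that it generates is zero. Apply
\eqref{decay} and Lemma \ref{lem.error} to $\hat U_0$ and to each $\hat N(s)$,
and note that $|\hat{\bar V}|\le C\gamma_1|\hat U_0|$ by \eqref{profile}. It
follows that the Fourier transform of each function on the left of \eqref{L0},
\eqref{L1}, \eqref{L2} is bounded by
\[
C\gamma_\ell(t)|\hat U_0|+C\int_0^t\gamma_\ell(t-s)|\hat N(s)|\,ds,
\]
with $\ell=0,1,2$ respectively. It remains to use \eqref{kernel} and
\[
\int_0^t(1+t-s)^{-p}(1+s)^{-\frac74}\,ds\le C(1+t)^{-p},\qquad
p=\tfrac34,\tfrac54,\tfrac74,
\]
which is seen by splitting the integral at $t/2$.
\end{proof}

\section{Large-time behavior of the nonlinear system}\label{sec5}

\subsection{Preparations}

We use two standard results; see \cite{Kato}, \cite[Chapter 2]{Ma} and
\cite[Chapters 13 and 16]{Ta}. In both, $\ell\ge3$ is an integer.

\smallskip
\noindent\emph{Local existence.} Consider
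$A_0\pa_tW+\sum_{l=1}^3A_l(W)\pa_lW=F(W)$ on $\R^3$. Assume that all the matrices
are symmetric, $A_0$ is constant and positive definite, $A_l$ and $F$ are smooth,
and $F(0)=0$. For data in $H^\ell$ there is a unique maximal solution
$W\in C([0,t_*);H^\ell)\cap C^1([0,t_*);H^{\ell-1})$. If $t_*<\infty$, then
$\|W(t)\|_\ell$ is unbounded.

\smallskip
\noindent\emph{Moser's inequalities.} Let $\Psi$ be smooth near a closed ball
centered at $0$, with $\Psi(0)=0$, and let $f\in H^\ell$ take values in that
ball. Then, with constants depending on $\Psi$, $\ell$ and the ball,
\begin{equation}\label{moser}
\|\Psi(f)\|_\ell\le C\|f\|_\ell,\qquad
\|\Psi(f)-\Psi'(0)f\|_\ell\le C\|f\|_{L^\infty}\|f\|_\ell .
\end{equation}
For all $f,h\in H^\ell$ and $|\beta|\le\ell$,
\begin{equation}\label{comm}
\|\pa^\beta(f\na h)-f\na\pa^\beta h\|
\le C\big(\|\na f\|_{L^\infty}\|h\|_\ell+\|\na h\|_{L^\infty}\|f\|_\ell\big).
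\end{equation}

\smallskip
For positive densities, put $\sigma_\al=\log n_\al$ and
$W=[\sigma_\al,u_\al,E,B]$. The evolution equations in \eqref{EM} are equivalent
to
\begin{equation}\label{sym}
\left\{\begin{aligned}
&\pa_t\sigma_\al+\na\cdot u_\al=-u_\al\cdot\na\sigma_\al,\\
&\pa_tu_\al+\frac{T_\al}{m_\al}\na\sigma_\al-\frac{q_\al}{m_\al}E+\nu_\al u_\al
=-u_\al\cdot\na u_\al+\frac{q_\al}{m_\al c}u_\al\times B,\\
&\pa_tE-c\na\times B+4\pi\sum_\al q_\al u_\al
=-4\pi\sum_\al q_\al(\ee^{\sigma_\al}-1)u_\al,\\
&\pa_tB+c\na\times E=0.
\end{aligned}\right.
\end{equation}
Multiplying the four lines by $T_\al$, $m_\al$, $1/(4\pi)$ and $1/(4\pi)$ puts
this system in the symmetric form above. If $\eps_0$ is small, then
$n_{\al0}\ge1/2$ and $W(0)\in H^8$. We obtain a maximal solution
$W\in C([0,t_*);H^8)$. The corresponding $U$ lies in the same space and solves
\eqref{sys}, \eqref{g}, so the constraints \eqref{compat} persist.

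Uniqueness in Theorem \ref{thm.main} also follows. An $H^3$ solution of
\eqref{EM} has Lipschitz velocities, so the continuity equations keep its
densities away from zero on bounded time intervals. It therefore gives an $H^3$
solution of \eqref{sym}.

\subsection{Global existence}

For $t_1<t_*$ define the continuous function
\[
X(t_1)=\sup_{0\le t\le t_1}\Big\{\|U\|_8+(1+t)^{\frac34}\|U\|
+(1+t)^{\frac54}\|V\|+(1+t)^{\frac74}\|\na^2U\|\Big\}.
\]

\begin{lemma}[a priori estimates]\label{lem.apriori}
There are $\delta\in(0,1]$ and $C_0\ge1$, independent of $t_1$, such that if
$\eps_0\le\delta$ and $X(t_1)\le\delta$, then
\begin{gather}
\|N(t)\|_{H^6\cap L^1}\le C_0X(t_1)^2(1+t)^{-\frac74}\qquad(0\le t\le t_1),
\label{Nest}\\
X(t_1)\le C_0\big(\eps_0+X(t_1)^2\big).\label{Xest}
\end{gather}
\end{lemma}

\begin{proof}
Write $X=X(t_1)$. The change of unknowns $U\mapsto W$ is a smooth diffeomorphism
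near $0$ which fixes $0$. For small $\delta$, Sobolev embedding and
\eqref{moser} therefore give $|U|\le1/2$ and
\begin{equation}\label{equiv}
C^{-1}\|U\|_8\le\|W\|_8\le C\|U\|_8,\qquad
\|W\|_{W^{1,\infty}}\le C\|U\|_{W^{1,\infty}} .
\end{equation}
Also $\|U_0\|_{H^8\cap L^1}\le C\eps_0$.

\smallskip
\noindent\textbf{Step 1. Interpolation.} The Gagliardo--Nirenberg inequality
gives
\begin{equation}\label{Linf}
\|U\|_{L^\infty}\le C\|U\|^{\frac14}\|\na^2U\|^{\frac34}\le CX(1+t)^{-\frac32}.
\end{equation}
Next we use $\|f\|_{L^\infty}\le C\|\na f\|_1$, and
$\|\na^2U\|_\ell\le C\|\na^2U\|^{1-\ell/6}\|U\|_8^{\ell/6}$ with $\ell=1$ and
$\ell=5$. We obtain
\begin{gather}
\|\na U\|_{L^\infty}\le C\|\na^2U\|_1\le CX(1+t)^{-\frac{35}{24}},\label{Lip}\\
\|U\|_7\le C\big(\|U\|+\|\na^2U\|_5\big)\le CX(1+t)^{-\frac7{24}}.\label{H7}
\end{gather}

\smallskip
\noindent\textbf{Step 2. The source.} Every term of \eqref{g} contains an
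undifferentiated factor $j_\al$ or $E$, so $|N|\le C|V|(|U|+|\na U|)$. Hence
\[
\|N\|_{L^1}\le C\|V\|\big(\|U\|+\|\na^2U\|\big)\le CX^2(1+t)^{-2}.
\]
By the second inequality in \eqref{moser}, followed by \eqref{Linf} and
\eqref{H7},
\[
\|N\|_6\le C\|U\|_{L^\infty}\|U\|_7\le CX^2(1+t)^{-\frac{43}{24}}.
\]
Since $43/24>7/4$, this proves \eqref{Nest}. Theorem \ref{thm.source} now bounds
the three time-weighted terms of $X$ by $C(\eps_0+X^2)$.

\smallskip
\noindent\textbf{Step 3. The highest derivatives.} Let
$Y=\sum_{|\beta|\le8}\int\cE(\pa^\beta W)\,dx$, which is comparable to
$\|W\|_8^2$. We compute $Y'$ from \eqref{sym}; for $|\beta|=8$ the computation is
justified as usual by mollification. The left sides of \eqref{sym} are those of
\eqref{sys}. As in \eqref{energy}, they contribute
$-2\sum_{\beta,\al}m_\al\nu_\al\|\pa^\beta u_\al\|^2$, which we discard. For the
transport terms, with $h=\sigma_\al$ or $h=u_\al$, an integration by parts and
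\eqref{comm} give
\[
\Big|\int\pa^\beta(u_\al\cdot\na h)\cdot\pa^\beta h\,dx\Big|
\le\frac12\int|\na\cdot u_\al|\,|\pa^\beta h|^2\,dx
+C\|\na W\|_{L^\infty}\|W\|_8^2 .
\]
The remaining terms $u_\al\times B$ and $(\ee^{\sigma_\al}-1)u_\al$ have $H^8$
norm at most $C\|W\|_{L^\infty}\|W\|_8$, by \eqref{moser}. In view of
\eqref{equiv}, \eqref{Linf} and \eqref{Lip},
\[
Y'\le C\|W\|_{W^{1,\infty}}Y\le C(1+t)^{-\frac{35}{24}}Y .
\]
The coefficient is integrable on $[0,\infty)$, so Gronwall's inequality gives
$\|U(t)\|_8\le C\eps_0$. Together with Step 2, this proves \eqref{Xest}.
\end{proof}

Enlarge $C_0$ so that also $X(0)\le C_0\eps_0$, and choose $\eps$ with
$2C_0\eps\le\delta$ and $4C_0^2\eps<1$. We may assume $\eps_0>0$, since otherwise
$U=0$. If $X(t_1)=2C_0\eps_0$ for some $t_1<t_*$, then \eqref{Xest} gives
\[
X(t_1)\le C_0\eps_0(1+4C_0^2\eps_0)<2C_0\eps_0,
\]
which is absurd. By continuity, $X<2C_0\eps_0$ on $[0,t_*)$. By \eqref{equiv},
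$\|W\|_8$ stays bounded, and hence $t_*=\infty$.

\subsection{Rate of convergence to diffusion waves}

By \eqref{Nest} and the bound on $X$, Theorem \ref{thm.source} applies on every
interval $[0,t_1]$ with $\eta=C\eps_0$. Then \eqref{L1} gives \eqref{main1}, and
\eqref{L2} gives \eqref{main2} with $j_\al$ in place of $u_\al$. Finally, by
\eqref{Linf},
\[
\|j_\al-u_\al\|=\Big\|\frac{\rho_\al j_\al}{1+\rho_\al}\Big\|
\le2\|U\|_{L^\infty}\|U\|\le C\eps_0^2(1+t)^{-\frac94}.
\]
This gives \eqref{main2}, and Theorem \ref{thm.main} is proved. \qed

\end{document}
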